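\documentclass[11pt]{article}

\title{Two Reeb orbits from the monotonicity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\op}{\operatorname}
\newcommand{\vol}{\op{vol}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cristofaro-Gardiner and Hutchings that every contact form on a closed three-manifold, degenerate or not, has at least two embedded Reeb orbits. Their two refinements concerning the actions of the orbits also follow. Like the earlier proofs, ours starts from the $U$ map and the volume property of embedded contact homology. From there, it replaces the compactness and closing arguments by one inequality for a single holomorphic curve, obtained from the monotonicity lemma in a rescaled flow box.
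\end{abstract}

\section{Statement of results}

Throughout, $Y$ is a closed oriented three-manifold and $\lambda$ is a {\em contact form\/} on it, so that $\lambda\wedge d\lambda>0$. We write $\xi=\op{Ker}(\lambda)$ and $\vol(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. The equations $d\lambda(R,\cdot)=0$ and $\lambda(R)=1$ define the {\em Reeb vector field\/} $R$, whose flow we denote by $\phi^t$. A {\em Reeb orbit\/} $\gamma$ is a periodic orbit of this flow, possibly multiply covered. Its {\em action\/} $\A(\gamma)=\int_\gamma\lambda$ equals its period. One calls $\lambda$ {\em nondegenerate\/} if no Reeb orbit has $1$ as an eigenvalue of its linearized return map on $\xi$.

Taubes \cite{tw1} proved that a Reeb orbit always exists, and Hutchings and Taubes \cite{wh} found a second one when $\lambda$ is nondegenerate. Cristofaro-Gardiner and Hutchings then removed that hypothesis. Our purpose is to give a simpler proof of their result.

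\begin{theorem}[{\cite[Thm.\ 1.1]{ch}}]
\label{thm:two}
For any contact form on a closed three-manifold, there are at least two embedded Reeb orbits.
\end{theorem}

Irrational ellipsoids show that the bound is sharp. For star-shaped hypersurfaces in $\R^4$ there are other proofs \cite{ghhm,ll}. Much longer arguments now give two or infinitely many orbits on connected $Y$; see \cite{cghhl} for the case when $c_1(\xi)$ is torsion, and the preprint \cite{toi} for the general case.

We also recover the two refinements proved in \cite{ch}.

\begin{theorem}
\label{thm:general}
If $\lambda$ has finitely many embedded Reeb orbits, then there is no $T>0$ such that all of their actions lie in $T\Z$.
\end{theorem}

\begin{theorem}
\label{thm:three}
If $\lambda$ has exactly two embedded Reeb orbits, with actions $T$ and $T'$, then $TT'\le\vol(Y,\lambda)$.
\end{theorem}

All three theorems follow from one count. Let $\Sigma\subset[0,\infty)$ be the set of finite sums of actions of Reeb orbits of $\lambda$, including the empty sum. Let $N(L)$ be the cardinality of $\Sigma\cap[0,L]$, which may be infinite.

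\begin{theorem}
\label{thm:count}
Suppose that $Y$ is connected and that some point of $Y$ lies on no Reeb orbit. Then
\[
\liminf_{L\to\infty}\frac{N(L)}{L^2}\ge\frac{1}{2\vol(Y,\lambda)}.
\]
\end{theorem}

This statement also follows from the work of Cristofaro-Gardiner and Mazzucchelli \cite{cgm} together with \cite{vc}. Our contribution is the proof.

The earlier proofs of Theorem~\ref{thm:two} rest on the facts about embedded contact homology (ECH) recalled in \S\ref{sec:ech}, and so does ours. These facts use Seiberg-Witten theory, and we do not simplify them. For a nondegenerate perturbation of $\lambda$, they produce a chain of $k$ holomorphic curves between collections of Reeb orbits of action $O(\sqrt{k})$. The remaining difficulty is to keep the successive actions apart as the perturbation is removed. Two methods for this were known.
\begin{itemize}
\item The proofs in \cite{ch,cgm} choose the perturbations of the contact form and almost complex structure to vanish on a prescribed region. They extract a limiting curve there using Taubes's compactness theorem for holomorphic currents \cite{t}, and then analyze the limit.
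\item Hutchings \cite[\S2.5]{survey} gives a simplified proof using the elementary spectral invariants of \cite{altspec} and their ``spectral gap closing bound''. This requires constructing those invariants, by neck stretching and compactness for holomorphic curves, and proving the closing bound. It also requires a comparison with ECH to control their growth.
\end{itemize}

We use instead a direct estimate, Lemma~\ref{lem:key}. Around a non-periodic point there is a flow box of any length $r$. Stretching the transverse directions makes it nearly Euclidean, so a holomorphic curve through its center has area at least of order $r^2$. By Stokes's theorem, the part of this area measured by $ds\wedge\lambda$ is only $O(r)$. The rest is measured by $d\lambda$, and this forces the action to drop by a definite amount. Thus we take no limit of curves, use arbitrary generic perturbations, and need neither a closing lemma nor spectral invariants of degenerate forms.

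The overall strategy is that of \cite{ch}, and long flow boxes are used in \cite{cgm}. Lemma~\ref{lem:key} is a crude analogue, for one curve, of the inequality between ``thickened Reeb trajectories'' and spectral gaps that Hutchings derives from the closing bound in \cite[\S\S1.2--1.3]{altspec}.

\section{Embedded contact homology and volume}
\label{sec:ech}

This section states what we quote; see \cite{bn} for background. We take $Y$ to be connected. In \S\S\ref{sec:curves}--\ref{sec:volume} the contact forms are nondegenerate. Recall that for any contact form $\lambda$, the functions $f>0$ for which $f\lambda$ is nondegenerate are $C^\infty$-dense among positive functions \cite[\S6]{hwz}.

\subsection{Holomorphic curves}
\label{sec:curves}

Let $s$ be the first coordinate on $\R\times Y$. An almost complex structure $J$ on $\R\times Y$ is {\em $\lambda$-compatible\/} if it is independent of $s$, sends $\partial_s$ to $R$, preserves $\xi$, and satisfies $d\lambda(v,Jv)>0$ for $0\ne v\in\xi$. (This makes sense for degenerate $\lambda$ too.) Both $ds\wedge\lambda$ and $d\lambda$ are then nonnegative on every $J$-complex line, with its complex orientation.

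An {\em orbit set\/} $\alpha=\{(\alpha_i,m_i)\}$ is a finite set of distinct embedded Reeb orbits with positive integer multiplicities. Its action is $\A(\alpha)=\sum_im_i\A(\alpha_i)$. A {\em $J$-holomorphic current from $\alpha$ to $\beta$\/} is a finite sum $C$ of proper $J$-holomorphic curves in $\R\times Y$, with positive integer multiplicities, which is asymptotic to $\alpha$ as $s\to+\infty$ and to $\beta$ as $s\to-\infty$. If $\chi(s)$ is smooth and constant near each of $\pm\infty$, then Stokes's theorem gives
\begin{equation}
\label{eqn:stokes}
\int_C d(\chi\lambda)=\chi(+\infty)\A(\alpha)-\chi(-\infty)\A(\beta).
\end{equation}
Taking $\chi=1$ shows that $\A(\alpha)\ge\A(\beta)$.

\subsection{The $U$ map}
\label{sec:U}

Fix $\Gamma\in H_1(Y)$ such that $c_1(\xi)+2\op{PD}(\Gamma)$ is torsion; this is possible because $TY$ is trivial. Choose a point $z$ lying on no Reeb orbit, and then a generic $\lambda$-compatible $J$. The ECH chain complex is a relatively $\Z$-graded vector space over $\Z/2$ whose generators are certain orbit sets in the class $\Gamma$. It carries a chain map $U_z$ of degree $-2$. Its homology $ECH(Y,\xi,\Gamma)$ and the induced map $U$ do not depend on $z$, on $J$, or on replacing $\lambda$ by a nondegenerate $f\lambda$ with $f>0$ \cite{e1,e5}. We need two facts about $U$.

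\begin{description}
\item{(Curves)} If the coefficient $\langle U_z\alpha,\beta\rangle$ is nonzero, then there is a $J$-holomorphic current from $\alpha$ to $\beta$ with an embedded component passing through $(0,z)$. See \cite[Prop.\ 3.7 and \S3.8]{bn}.
\item{(Nontriviality)} There are nonzero homogeneous classes $\sigma_0,\sigma_1,\ldots$ in $ECH(Y,\xi,\Gamma)$ with $U\sigma_{k+1}=\sigma_k$ for all $k$. See \cite[Prop.\ 2.3(a)]{cghp}, where this is deduced from results of Kronheimer and Mrowka \cite{km}.
\end{description}

\subsection{Action and volume}
\label{sec:volume}

For a nonzero class $\sigma$, let $c_\sigma(Y,\lambda)$ be the infimum of those $L$ for which $\sigma$ is represented by a sum of generators of action less than $L$. This number is independent of $J$ \cite[Thm.\ 1.3]{cc2}. We need two facts about it.

\begin{description}
\item{(Comparison)} If $f>1$ and both $\lambda$ and $f\lambda$ are nondegenerate, then $c_\sigma(Y,\lambda)\le c_\sigma(Y,f\lambda)$. See \cite[Lem.\ 4.2]{qech}.
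\item{(Volume)} The classes $\sigma_k$ above satisfy
\[
\limsup_{k\to\infty}\frac{c_{\sigma_k}(Y,\lambda)^2}{2k}\le\vol(Y,\lambda).
\]
This is the upper bound half of the theorem of Cristofaro-Gardiner, Hutchings and Ramos \cite[Thm.\ 1.3]{vc}, since the grading of $\sigma_k$ is $2k$ plus a constant.
\end{description}

\subsection{Chains of curves}

Now allow $\lambda$ to be degenerate. We use the four facts above only through the following consequence.

\begin{corollary}
\label{cor:chain}
Let $V>\vol(Y,\lambda)$. The following holds whenever $k$ is sufficiently large and $\lambda'=f\lambda$ is nondegenerate with $f$ sufficiently $C^0$-close to $1$. Let $z'$ lie on no Reeb orbit of $\lambda'$, and let $J'$ be generic and $\lambda'$-compatible. Then there are orbit sets $\alpha_0,\ldots,\alpha_k$ of $\lambda'$, all of action less than $\sqrt{2Vk}$, and for each $j=1,\ldots,k$ a $J'$-holomorphic current from $\alpha_j$ to $\alpha_{j-1}$ with an embedded component through $(0,z')$.
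\end{corollary}

\begin{proof}
Fix $g>1$ with $g\lambda$ nondegenerate and $\vol(Y,g\lambda)<V$. By (Volume), $c_{\sigma_k}(Y,g\lambda)<\sqrt{2Vk}$ for all large $k$. If $f<g$, then by (Comparison) the class $\sigma_k$ is represented by a cycle $\theta$ for $(\lambda',J')$ whose generators have action less than $\sqrt{2Vk}$. The cycle $U_{z'}^k\theta$ represents $\sigma_0$, so it is nonzero. Hence there are generators $\alpha_k,\ldots,\alpha_0$, with $\alpha_k$ appearing in $\theta$, such that $\langle U_{z'}\alpha_j,\alpha_{j-1}\rangle\ne0$ for each $j$. Now (Curves) supplies the currents, and \eqref{eqn:stokes} gives $\A(\alpha_j)\le\A(\alpha_k)$.
\end{proof}

\section{The key lemma}

This section does not use ECH.

\begin{lemma}
\label{lem:key}
Let $\lambda$ be any contact form on $Y$, let $z$ be a point on no Reeb orbit of $\lambda$, and let $L>0$. Then there are a $\lambda$-compatible $J$ and a number $\delta>0$ with the following property.

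Let $\lambda'$ be a nondegenerate contact form, $J'$ a $\lambda'$-compatible almost complex structure, and $z'\in Y$, with $(\lambda',J',z')$ sufficiently close to $(\lambda,J,z)$ in $C^1\times C^0\times Y$. Let $C$ be a $J'$-holomorphic current from $\alpha$ to $\beta$ with an embedded component through $(0,z')$. If $\A(\alpha)\le L$, then
\[
\A(\alpha)-\A(\beta)\ge\delta.
\]
\end{lemma}

The only tool is the classical monotonicity lemma, cf.\ \cite[\S4.3]{sik}. We include its usual proof, to make clear that the constant does not depend on the radius. Give $\R^4$ coordinates $(s,t,x,y)$, the Euclidean metric, and the form $\omega_0=ds\wedge dt+dx\wedge dy$. Write $\mu$ for the Euclidean area form on an oriented plane or surface.

\begin{lemma}
\label{lem:mono}
Let $S$ be an oriented surface without boundary, properly embedded in an open ball of radius $r$ in $\R^4$ and containing its center. If $\omega_0|_S\ge\frac12\mu$, then $\op{area}(S)\ge r^2/2$.
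\end{lemma}

\begin{proof}
For $0<u<r$, let $S_u$ be the part of $S$ within distance $u$ of the center, and let $a(u)>0$ be its area. For almost every $u$, the boundary of $S_u$ is a finite union of smooth loops. By the coarea formula, their total length $\ell(u)$ satisfies $\ell(u)\le a'(u)$ almost everywhere.

Any primitive of $\omega_0$ has integral at most $l^2/4$ around a loop of length $l$. Indeed, all primitives have the same integral, and for $q$ on the loop the primitive $p\mapsto\frac12\omega_0(p-q,\cdot)$ has norm at most $l/4$ along the loop. So for almost every $u$, Stokes's theorem gives
\[
\tfrac12a(u)\le\int_{S_u}\omega_0\le\tfrac14\ell(u)^2\le\tfrac14a'(u)^2.
\]
Thus the nondecreasing function $\sqrt{a}$ has derivative at least $1/\sqrt2$ almost everywhere, whence $a(u)\ge u^2/2$. Let $u\to r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}.]
Put $r=16L$.

\medskip
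{\em Step 1: a long flow box.\/} By Darboux's theorem, there is an embedding $\psi$ of a small disk into $Y$ with $\psi(0,0)=z$ and $\psi^*\lambda=x\,dy$. The Reeb flow preserves $\lambda$, so the map
\[
\Phi(t,x,y)=\phi^t(\psi(x,y))
\]
satisfies $\Phi^*\lambda=dt+x\,dy$. In particular $\Phi$ is a local diffeomorphism. As $z$ is not periodic, $\Phi$ is injective on the segment $[-2r,2r]\times\{(0,0)\}$, and therefore on a neighborhood of it. Hence for every small $\epsilon>0$, the map
\[
(t,x,y)\longmapsto\Phi(t,\sqrt\epsilon\,x,\sqrt\epsilon\,y)
\]
embeds the closed ball $B\subset\R^3$ of radius $2r$ about the origin into $Y$. In these coordinates $z$ is the origin and
\[
\lambda=dt+\epsilon x\,dy.
\]
We regard $\R\times B$ as a subset both of $\R\times Y$ and of Euclidean $\R^4$.

\medskip
{\em Step 2: the box is nearly Euclidean.\/} Over $B$, the fields $\partial_x$ and $\partial_y-\epsilon x\partial_t$ form an oriented frame of $\xi$. Choose a metric on the bundle $\xi\to Y$ for which this frame is orthonormal. Let $J$ be the $\lambda$-compatible almost complex structure that acts on $\xi$ by a quarter turn. On $\R\times B$ we then have
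\[
J\partial_s=\partial_t,\qquad J\partial_x=\partial_y-\epsilon x\partial_t,
\]
and
\[
\Omega:=ds\wedge\lambda+\epsilon^{-1}d\lambda=\omega_0+\epsilon x\,ds\wedge dy.
\]
As $\epsilon\to0$ with $r$ fixed, $J$ converges to the standard complex structure and $\Omega$ converges to $\omega_0$, uniformly on $\R\times B$. On a standard complex line, $\omega_0=\mu$. So we can fix $\epsilon$ so small that $\omega_0>\frac12\mu$ and $\Omega>\frac12\mu$ on every $J$-complex line tangent to $\R\times B$.

These inequalities are strict, $B$ is compact, and nothing depends on $s$. So for $(\lambda',J')$ close to $(\lambda,J)$ we still have
\begin{equation}
\label{eqn:half}
\omega_0>\tfrac12\mu,\qquad\Omega':=ds\wedge\lambda'+\epsilon^{-1}d\lambda'>\tfrac12\mu
\end{equation}
on every $J'$-complex line tangent to $\R\times B$. We also require $z'$ to be a point of $B$ within distance $r$ of the origin.

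\medskip
{\em Step 3: quadratic against linear.\/} The open ball of radius $r$ about $(0,z')$ lies in $\R\times B$. Let $S$ be its intersection with the embedded component of $C$ through $(0,z')$. By \eqref{eqn:half} and Lemma~\ref{lem:mono},
\[
\int_S\Omega'\ge\tfrac12\op{area}(S)\ge\frac{r^2}{4}.
\]
Choose a smooth nondecreasing function $\chi(s)$ which equals $\epsilon^{-1}$ near $-\infty$, equals $\epsilon^{-1}+3r$ near $+\infty$, and has slope $1$ on $[-r,r]$. The form
\[
d(\chi\lambda')=\frac{d\chi}{ds}\,ds\wedge\lambda'+\chi\,d\lambda'
\]
is nonnegative on all of $C$, and it is at least $\Omega'$ on $S$. So by \eqref{eqn:stokes},
\[
\frac{r^2}{4}\le\int_Cd(\chi\lambda')=3r\A(\alpha)+\frac{\A(\alpha)-\A(\beta)}{\epsilon}.
\]
Since $r=16L$ and $\A(\alpha)\le L$, this gives $\A(\alpha)-\A(\beta)\ge16\epsilon L^2$. Take $\delta=16\epsilon L^2$.
\end{proof}

\section{Proofs of theorems}

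\begin{proof}[Proof of Theorem~\ref{thm:count}.]
Let $z$ lie on no Reeb orbit. Fix $V>\vol(Y,\lambda)$ and an integer $k$ large enough for Corollary~\ref{cor:chain}, and put $L=\sqrt{2Vk}$. We will show that
\begin{equation}
\label{eqn:N}
N\big(\sqrt{2Vk}\big)\ge k+1.
\end{equation}
This suffices: since $N$ is nondecreasing, \eqref{eqn:N} for all large $k$ shows that the lower limit in the theorem is at least $1/(2V)$, and $V$ can be taken arbitrarily close to $\vol(Y,\lambda)$.

Take $J$ and $\delta$ from Lemma~\ref{lem:key}. Choose nondegenerate forms $\lambda_n=f_n\lambda$ converging to $\lambda$ in $C^\infty$, with Reeb vector fields $R_n$. Each $\lambda_n$ has only countably many Reeb orbits, so we can choose points $z_n\to z$ with $z_n$ on none of them. Since $\lambda_n$ has kernel $\xi$ and $R_n\to R$, we can also choose generic $\lambda_n$-compatible structures $J_n\to J$.

For large $n$, Corollary~\ref{cor:chain} gives orbit sets $\alpha_0^n,\ldots,\alpha_k^n$ of $\lambda_n$ with actions in $[0,L)$, and Lemma~\ref{lem:key} gives
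\[
\A(\alpha_j^n)-\A(\alpha_{j-1}^n)\ge\delta,\qquad j=1,\ldots,k.
\]
Pass to a subsequence along which each $\A(\alpha_j^n)$ converges. The limits are $k+1$ distinct numbers in $[0,L]$. It remains to check that they lie in $\Sigma$.

There is $\tau>0$ such that for large $n$, every Reeb orbit of $\lambda_n$ has period at least $\tau$. Indeed, cover $Y$ by finitely many open flow boxes for $R$; for large $n$ their time coordinates increase along $R_n$, so none of them contains a closed orbit, whereas any sufficiently short loop lies in one of them. Thus $\alpha_j^n$ consists of at most $L/\tau$ orbits, counted with multiplicity. After passing to a further subsequence, their number is constant, and their periods and initial points converge. Because $R_n\to R$ smoothly, each limiting point is periodic for $R$ with the limiting period. So $\lim_n\A(\alpha_j^n)\in\Sigma$, which proves \eqref{eqn:N}.
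\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}.]
We may replace $Y$ by one of its components. Finitely many circles cannot cover $Y$, so Theorem~\ref{thm:count} applies. If every action lay in $T\Z$, we would have $N(L)\le L/T+1$, contradicting that theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}.]
If there were at most one embedded Reeb orbit, then all actions would lie in $T\Z$ for some $T>0$. Theorem~\ref{thm:general} excludes this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}.]
Each component of $Y$ contains two embedded orbits, so $Y$ is connected and Theorem~\ref{thm:count} applies. The number $N(L)$ is at most the number of pairs of nonnegative integers $(m,m')$ with $mT+m'T'\le L$. The unit squares with these lower left corners lie in a triangle of area $(L+T+T')^2/(2TT')$. Letting $L\to\infty$ gives $1/(2\vol(Y,\lambda))\le1/(2TT')$.
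\end{proof}

\end{document}
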